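# Sharp variation conditions for spherically symmetric Dirac operators with variable mass and divergent potentials

Claude

*Autonomous unpublished manuscript*

2020 Mathematics Subject Classification: 81Q10, 35Q40, 34L40

**Abstract.** *Schmidt and Yamada showed that a spherically symmetric Dirac operator whose potential tends to infinity and dominates the mass has purely absolutely continuous spectrum, under a condition of bounded variation and further conditions on the mass. We prove that square summable local variations suffice to determine the absolutely continuous spectrum, and that local variations of order 1/n exclude singular continuous spectrum. Neither result needs the further conditions on the mass. We also give a criterion for the absence of eigenvalues, which contains the theorem of Schmidt and Yamada. The results cover the whole range from a dominant potential to a potential equal to the mass. Examples show that each of the conditions is sharp.*

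## §1. Introduction.

In [17], Schmidt and Yamada considered the Dirac operator
$$H=\alpha\cdot p+m(|x|)\,\beta+q(|x|)\,I_4\qquad(x\in\mathbb R^3)$$
with real coefficients $q,m\in L^1_{\rm loc}([0,\infty))$. Separation of variables represents $H$ as a direct sum of copies of the half-line operators
$$h_k=\sigma_2\,p+\frac kr\,\sigma_1+m(r)\,\sigma_3+q(r)\,I_2\qquad(k\in\mathbb Z\setminus\{0\}),$$
which are in the limit point case at both end-points. Here $p=-i\,d/dr$, and the $\sigma_j$ are the Pauli matrices. Their main theorem states that $\sigma_{ac}(H)=\mathbb R$ and $\sigma_s(H)=\emptyset$ if $m$ is locally absolutely continuous and

- (A1) $q(r)\to\infty$ as $r\to\infty$;
- (A2) $\liminf|m|>0$ and $\limsup|m/q|<1$;
- (A3) $m/(q-\lambda)$ has bounded variation near infinity for each $\lambda\in\mathbb R$;
- (A4) $m'/(rmq)$ is integrable near infinity.

They treated the case $m\equiv q$ by a separate argument.

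For constant mass the result goes back to Titchmarsh [19], Erdélyi [7] and Schmidt [16], and [16] also shows that some regularity of $q$ is needed. Among later works on divergent potentials, Kalf, Ōkaji and Yamada [10] exclude eigenvalues without spherical symmetry, under conditions on radial derivatives. Eastham and Schmidt [6] study the spectral density for more regular potentials.

Sharp thresholds are known for decaying potentials. Deift and Killip [4] proved that $L^2$ potentials preserve the absolutely continuous spectrum of the Schrödinger operator, and Hughes and Schmidt [8] did so for radial Dirac operators of constant mass. Denisov [5] treated discrete decaying potentials with square summable differences. Remling [15] excluded embedded singular spectrum for potentials $o(1/x)$, and Kiselev [12] identified $O(1/x)$ as the threshold for singular continuous spectrum. For general Dirac systems, Bessonov and Denisov [2] characterize the Szegő condition on the whole real axis. Their criterion is expressed through the fundamental matrix at energy zero rather than through the coefficients.

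The present paper finds the corresponding thresholds for divergent $q$ and variable $m$. It also settles the role of the hypotheses above. Without (A4), and without absolute continuity or a lower bound for $|m|$, one still has $\sigma_{ac}(H)=\mathbb R$ and $\sigma_{sc}(H)=\emptyset$, but eigenvalues can occur. If instead (A3) is assumed for only one $\lambda$, the absolutely continuous spectrum can disappear altogether.

## §2. Results.

Let $q,m\in L^1_{\rm loc}([0,\infty))$ be real-valued functions, and suppose that
$$\Lambda:=\liminf_{r\to\infty}\,(q(r)-|m(r)|)\in(-\infty,\infty].$$
For $\operatorname{Re}z<\Lambda$ and large $r$ we define, with principal branches,
$$\kappa_z:=\tfrac12\log(q+m-z)-\tfrac12\log(q-m-z),\qquad Q_z:=\sqrt{q+m-z}\,\sqrt{q-m-z}.$$
Thus $q\pm m-z=Q_ze^{\pm\kappa_z}$ and $\tanh\kappa_z=m/(q-z)$.

Fix any two numbers $\lambda_1<\lambda_2<\Lambda$ and a large $r_0$. Define $s$, $r_n$ and $v_n$ by
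$$s(r):=\int_{r_0}^r\cosh\kappa_{\lambda_1},\qquad s(r_n)=n,\qquad v_n:=\operatorname*{Var}_{[r_n,r_{n+1}]}\kappa_{\lambda_1}+\operatorname*{Var}_{[r_n,r_{n+1}]}\kappa_{\lambda_2}.$$
The function $s$ is the classical travel time. All conditions on sequences below refer to large $n$ only.

**Theorem 1.**

(i) *Assume*
$$\sum v_n^2<\infty.\tag{V1}$$
*Then, for every $k$, an essential support of the absolutely continuous spectrum of $h_k$ contains $(-\infty,\Lambda)$. If also $q\to\infty$, then $\sigma_{ac}(H)=\{\lambda\in\mathbb R\mid\lambda\le\Lambda\}$.*

(ii) *Assume the stronger condition*
$$v_n\le C/n+\varepsilon_n,\qquad\varepsilon_n\ge0,\quad\sum\varepsilon_n<\infty.\tag{V2}$$
*Then $\sigma_{sc}(H)\cap(-\infty,\Lambda)=\emptyset$, and each $h_k$ has only finitely many eigenvalues in each compact subset of $(-\infty,\Lambda)$.*

(iii) *Assume* (V2) *and*
$$\operatorname*{Var}_{[R,2R]}\frac1{q-\lambda_1}=o(R)\qquad(R\to\infty).\tag{V3}$$
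*Then $\lambda<\Lambda$ is not an eigenvalue of $H$ if, for large $a$,*
$$\liminf_{R\to\infty}\frac{\operatorname{Var}_{[a,R]}\kappa_\lambda}{\log s(R)}<1.\tag{V4}$$

Part (i) is proved in Section 3, and parts (ii) and (iii) in Section 4. For a dominant potential the statement simplifies.

**Corollary 1.** *Let $q\to\infty$ and $\limsup|m/q|<1$. For two real numbers $\lambda_1<\lambda_2$ put*
$$w_n:=\sum_{i=1,2}\ \operatorname*{Var}_{[n,n+1]}\frac m{q-\lambda_i}.$$

(i) *If $\sum w_n^2<\infty$, then $\sigma_{ac}(H)=\mathbb R$.*

(ii) *If $w_n\le C/n+\varepsilon_n$ with summable $\varepsilon_n\ge 0$, then moreover $\sigma_{sc}(H)=\emptyset$.*

(iii) *If, in addition, $\sum_{n\le N}w_n=o(\log N)$ and $\operatorname{Var}_{[R,2R]}(1/q)=o(R)$, then $\sigma_s(H)=\emptyset$.*

*Proof.* Here $\Lambda=\infty$, the $\kappa_{\lambda_i}$ are bounded, and $1\le s'\le C$. Hence the variations of $\kappa_{\lambda_i}$ and $\tanh\kappa_{\lambda_i}$ are comparable, $r_n\asymp n$, and the two families of intervals have bounded overlap. In (iii), Lemma 1 below gives $\operatorname{Var}_{[a,R]}\kappa_\lambda=o(\log R)$ for every $\lambda$. ∎

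*Remark 1.* Corollary 1 contains Theorem 1 of [17]. Indeed, (A3) gives $\sum w_n<\infty$. Writing $1/q=(1/m)(m/q)$, we obtain from (A2)–(A4)
$$\operatorname*{Var}_{[R,2R]}\frac1q\le C+2R\int_R^\infty\Big|\frac{m'}{rmq}\Big|\,dr=o(R).$$
The condition replacing (A4) involves $q$ only. It holds, for instance, if $q$ is monotone, or if $q\in AC_{\rm loc}$ and $q'=o(q^2)$.

**Corollary 2.** *Let $m\equiv q\in AC_{\rm loc}([0,\infty))$ and $q\to\infty$. If $(q')^2q^{-5/2}$ is integrable near infinity, then $\sigma_{ac}(H)=(-\infty,0]$.*

*Proof.* We have $\Lambda=0$, $s'\asymp q^{1/2}$ and $|\kappa_{\lambda_i}'|\le C|q'|/q$. By the Schwarz inequality, $v_n^2\le C\int_{r_n}^{r_{n+1}}(q')^2q^{-5/2}$. ∎

*Remark 2.* For the determination of $\sigma_{ac}(H)$, this removes the hypothesis on $q''$ from Corollary 2 of [17]. We do not claim to recover all of Theorem 2 of [17], which imposes a condition on the variation of $q'/q^{3/2}$.

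Theorem 1 also applies between the two regimes of [17]. If $q-m=r^\gamma$ and $q+m=r^{\gamma+2\delta}$ with $\gamma,\delta>0$, then $\kappa_\lambda'\sim\delta/r$ and $s\asymp r^{1+\delta}$. Hence (V2)–(V4) hold, and the spectrum is purely absolutely continuous and equal to $\mathbb R$.

In Section 5 we show that (V1)–(V4) are sharp, already for dominant potentials.

**Theorem 2.** *There are coefficients with $q\to\infty$ and $\limsup|m/q|<1$ of each of the following kinds.*

(a) *Given any $\alpha_n>0$ with $\sum\alpha_n^2=\infty$: $q\in AC_{\rm loc}$, $\operatorname{Var}_{[n,n+1]}(1/q)\le\alpha_n$ for large $n$, $m\equiv1$, and $\sigma_{ac}(H)=\emptyset$. The same is possible with $m=q/2$ in place of $m\equiv1$.*

(b) *Given any positive function $\Omega(r)\to\infty$: $q\sim r^2$ and $m\to1$ are smooth, $|m'|/q+|q'|/q^2=O(\Omega(r)/r)$, and $\sigma_{sc}(H)\ne\emptyset$.*

(c) *Given $\varepsilon>0$: $q$ and $m$ are smooth and satisfy* (A1)–(A3), *$\limsup|q'|/q^2\le\varepsilon$, and $0$ is an eigenvalue of $H$.*

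(d) (V2) *and* (V3) *hold, the quotient in* (V4) *tends to $1$ for every $\lambda$, and $0$ is an eigenvalue of $H$.*

*Remark 3.* By (c), condition (A4) cannot simply be omitted, and $o(R)$ in (V3) cannot be replaced by $\varepsilon R$. In (a), take $\alpha_n=n^{-1/2}$ and $m=q/2$. Then (A1), (A2) and (A4) hold, and (A3) holds for $\lambda=0$. Thus two values of $\lambda$ are needed, both in Theorem 1 and in [17].

## §3. The Case of Square Summable Variation.

Fix $k$ and write $l=k/r$. The eigenvalue equation is
$$u_1'=-lu_1-(q-m-z)u_2,\qquad u_2'=(q+m-z)u_1+lu_2.\tag{$*$}$$

We recall two standard facts. First, $(*)$ has a non-trivial solution $\varphi(r,z)=O(r^{|k|})$ at $0$ which is entire in $z$ and real for real $z$. Indeed, the Volterra equation for $r^{-|k|}\varphi$ has a kernel bounded by $|q|+|m|+|z|$. By [3, Section 2], it follows that the operator on $(0,a)$ has discrete spectrum. It also follows that there is a locally finite measure $\rho$ for which $g\mapsto\int g\cdot\varphi(\cdot,\lambda)\,dr$ is unitary onto $L^2(\rho)$ and transforms $h_k$ into multiplication by $\lambda$.

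Second, decoupling at $a$ changes the resolvent by finite rank. So the absolutely continuous part of $h_k$ is unitarily equivalent to that of any self-adjoint realization on $[a,\infty)$. It has essential support $\{\lambda\mid\operatorname{Im}M(\lambda+i0)>0\}$, where $M(z)=u_2(a)/u_1(a)$ for the solution that is square integrable at infinity.

Assume (V1). Fix a compact interval $K=[\lambda_-,\lambda_+]\subset(-\infty,\Lambda)$ containing $\lambda_1,\lambda_2$. Let $D\subset\{\operatorname{Re}z<\Lambda\}$ be a closed disc with real centre and with $K$ in its interior. Choose $a=r_{2^{j_0}}$ so large that $v_n\le1$ for $n\ge2^{j_0}$, and $q-|m|-\operatorname{Re}z\ge c>0$ for $r\ge a$, $z\in D$. Positive constants $c,C$ may depend on these choices and on $k$.

**Lemma 1.** *For $z\in D$ we have on $[a,\infty)$*
$$|\operatorname{Im}\kappa_z|\le\pi/4,\qquad|\kappa_z-\kappa_{\lambda_1}|\le C,\qquad|Q_z|\asymp Q_{\lambda_1}\ge c,\tag{1}$$
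$$\operatorname{Im}Q_z\le-c\,(\operatorname{Im}z)\cosh\kappa_{\lambda_1}\qquad\text{if }\operatorname{Im}z\ge0.\tag{2}$$
*On every subinterval, $\operatorname{Var}\kappa_z\le C(\operatorname{Var}\kappa_{\lambda_1}+\operatorname{Var}\kappa_{\lambda_2})$.*

*Proof.* The numbers $q\pm m-z$ lie in the same quadrant, and their logarithms have bounded $z$-derivatives. This gives (1). Next,
$$\partial_zQ_z=-\cosh\kappa_z,\qquad\partial_z\kappa_z=\sinh\kappa_z/Q_z.\tag{3}$$
By (1), $\operatorname{Re}\cosh\kappa_z\ge c\cosh\kappa_{\lambda_1}$. Integration from $\operatorname{Re}z$ to $z$ gives (2).

Finally,
$$Q_z(x)Q_z(y)\sinh(\kappa_z(x)-\kappa_z(y))=m(x)(q(y)-z)-m(y)(q(x)-z)$$
is affine in $z$, so it is controlled by its values at $\lambda_1$ and $\lambda_2$. We have $|w|\le\frac\pi2|\sinh w|$ for $|\operatorname{Im}w|\le\pi/2$, and $v_n\le 1$. Hence
$$|\kappa_z(x)-\kappa_z(y)|\le C\sum_i|\kappa_{\lambda_i}(x)-\kappa_{\lambda_i}(y)|\qquad(x,y\in[r_n,r_{n+1}]).\qquad∎$$

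In Stieltjes calculations we replace $\kappa_z$ by its right-continuous version. This changes it only on a countable set independent of $z$, and preserves analyticity in $z$ by Vitali's theorem. On $(a,\infty)$ put
$$d\nu:=|d\kappa_{\lambda_1}|+|d\kappa_{\lambda_2}|+\frac{dr}r,\qquad d\mu_z:=2l\,dr-d\kappa_z.$$
Then $|d\kappa_z|+|d\mu_z|\le C\,d\nu$. Let $J_n:=(r_n,r_{n+1}]$ and $\nu_n:=\nu(J_n)$. Since $|J_n|\le1$, we have $(\int_{J_n}dr/r)^2\le\int_{J_n}r^{-2}dr$, and so $\sum\nu_n^2<\infty$.

The next proposition rests on a local trace inequality. This strategy comes from [4], Killip [11] and [5]. Large coefficients can be handled here because the logarithm of the Riccati variable stays in a fixed strip.

**Proposition 1.** *$\operatorname{Im}M(\lambda+i0)>0$ for almost every $\lambda\in K$.*

*Proof.* Let $D_+\subset D$ be the closed upper half-disc with diameter $K$. For $z\in D_+$ and $R>a$, let $u$ solve $(*)$ with $u(R)=(1,ie^{\kappa_z(R)})$. As
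$$(\operatorname{Im}\bar u_1u_2)'=-(\operatorname{Im}z)|u|^2,$$
we have $\operatorname{Im}\bar u_1u_2>0$ on $[a,R]$. Therefore $u_2/u_1=ie^\omega$ with $|\operatorname{Im}\omega|<\pi/2$. By $(*)$ and (1), the function $\xi:=\omega-\kappa_z$ satisfies
$$d\xi=2iQ_z\sinh\xi\,dr+d\mu_z,\qquad\xi(R)=0,\qquad|\operatorname{Im}\xi|\le3\pi/4.\tag{4}$$

On this strip $\tanh(\xi/2)$ and its derivative are bounded. For $f:=\tanh(\xi/2)$, the chain rule (Proposition 3 in the Appendix) gives $df=2iQ_zf\,dr+O(1)\,d\nu$. With $y=\operatorname{Im}z$, (2) yields
$$|f(r)|\le C\int_{(r,\infty)}e^{-cy(s(t)-s(r))}\,d\nu(t).\tag{5}$$

Consider
$$F_R(z):=\log\cosh\frac{\xi(a)}2+i\int_a^RQ_z(\cosh\xi-1)\,dr.$$
This function is continuous on $D_+$ and analytic inside. Apply the chain rule to $\log\cosh(\xi/2)$, using $\tanh(\xi/2)\sinh\xi=\cosh\xi-1$. We obtain
$$F_R(z)=-\int_{(a,R]}\Big(\tfrac12f(r)+O(\nu(\{r\}))\Big)\,d\mu_z(r).$$
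By (5) it follows that, uniformly in $R$,
$$|F_R(z)|\le C\sum_{n\le n'}e^{-cy(n'-n)}\nu_n\nu_{n'}\le\frac Cy\sum\nu_n^2.\tag{6}$$

For real $z$, the function $\operatorname{Im}\xi=\operatorname{Im}\omega$ is absolutely continuous, and (4) gives $(\log\cos\operatorname{Im}\xi)'=-2Q_z\operatorname{Im}\cosh\xi$. Write $f_R(z)$ for the value $f(a)$. Then on $K$
$$2\operatorname{Re}F_R=\log\frac{|\cosh(\xi(a)/2)|^2}{\cos\operatorname{Im}\xi(a)}=\log\frac1{1-|f_R|^2}.$$
The polynomial $P(z)=(z-\lambda_-)(\lambda_+-z)$ has modulus $(\lambda_+-\lambda_-)\operatorname{Im}z$ on the semicircle bounding $D_+$. Cauchy's theorem for $PF_R$ and (6) therefore give
$$\int_KP(\lambda)\log\frac1{1-|f_R(\lambda)|^2}\,d\lambda\le C\sum\nu_n^2.\tag{7}$$

For $\operatorname{Im}z>0$, the number $u_2(a)/u_1(a)$ lies in the Weyl disc of $[a,R]$. Hence $f_R$ converges boundedly, inside $D_+$, to
$$f_\infty=\frac{M-ie^{\kappa_z(a)}}{M+ie^{\kappa_z(a)}}.$$
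The boundary values then converge weakly in $L^2(K)$. The left side of (7) is a convex functional of $f_R$, and it is lower semicontinuous by Fatou's lemma. It is thus weakly lower semicontinuous, and (7) holds for $f_\infty$. Consequently $|f_\infty(\lambda+i0)|<1$ almost everywhere on $K$, which is the assertion. ∎

*Proof of Theorem 1 (i).* The first assertion follows from Proposition 1. It remains to exclude absolutely continuous spectrum above $\Lambda$ when $q\to\infty$ and $\Lambda<\infty$. We use the Fatou argument of Last and Simon [14].

Choose $x_j\to\infty$ with $(q-|m|)(x_j)\to\Lambda$. The substitution $(u_1,u_2)\mapsto(-u_2,u_1)$ changes the signs of $m$ and $k$, so we may assume $m(x_j)>0$. Then $\gamma_j:=\kappa_{\lambda_1}(x_j)\to\infty$, where we use the original pointwise values.

Since $v_n\to0$, there are integers $L_j\to\infty$ such that on
$$W_j:=\{r\mid0\le s(r)-s(x_j)\le L_j\}$$
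the variations of $\kappa_{\lambda_1}$, $\kappa_{\lambda_2}$ and $\log r$ tend to $0$. On $W_j$ we have $q+m\to\infty$ and
$$e^{2(\kappa_{\lambda_2}-\kappa_{\lambda_1})}=\frac{q-m-\lambda_1}{q-m-\lambda_2}\,(1+o(1)).$$
Hence, uniformly on $W_j$,
$$q-m\to\Lambda,\qquad e^{-2\gamma_j}(q+m)\to\Lambda-\lambda_1,\qquad e^{-\gamma_j}s'\to\tfrac12.$$

Put $t=s(r)-s(x_j)$ and $y=(e^{\gamma_j/2}u_1,e^{-\gamma_j/2}u_2)$. In these variables the coefficients of $(*)$ converge in $L^1_{\rm loc}$ to those of
$$\dot y_1=2(\lambda-\Lambda)y_2,\qquad\dot y_2=2(\Lambda-\lambda_1)y_1.\tag{8}$$
For $0\le n<L_j$, the functional $X_{j,n}(u):=\int_n^{n+1}y_2\,dt$ has squared norm $\int_n^{n+1}e^{-\gamma_j}s'\,dt\le C$ on $L^2(dr)$.

Let $u^{(1)},u^{(2)}$ be the solutions whose values at $a$ are the two unit vectors. Let $\rho^{(1)},\rho^{(2)}$ be the corresponding spectral measures on $[a,\infty)$; their absolutely continuous parts are equivalent. By Parseval's identity and Fatou's lemma, for $\rho^{(1)}_{ac}$-almost every $\lambda$ the sums
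$$\sum_{i=1,2}\ \sum_{n<L_j}(n+1)^{-2}|X_{j,n}(u^{(i)})|^2$$
are bounded along a subsequence of $j$.

Suppose that such a $\lambda$ exceeds $\Lambda$. Then (8) is hyperbolic, and the maps $y(0)\mapsto(X_{j,0},X_{j,1})$ converge to an invertible map. The initial values are therefore bounded along the subsequence. Passing to a limit, we find two solutions of (8) with Wronskian $1$ and $\int_n^{n+1}y_2=O(n)$. Both must be multiples of the decaying solution, which is impossible. ∎

## §4. The Case of Variation of Order 1/n.

We now assume (V2) and keep the notation of Section 3. We bound the growth of solutions by oscillatory integrals over dyadic blocks, and then estimate these integrals in mean square with respect to the spectral measure itself. Almost orthogonality at different energies is used for Schrödinger operators in [13], and is combined with bounds on the spectral measure in [12].

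Let $B_j:=(r_{2^j},r_{2^{j+1}}]$ for $j\ge j_0$. By (V2), $s'$ varies by a bounded factor on $B_{j-1}\cup B_j$. For $r\in B_j$, $j>j_0$, this gives $r\ge|B_{j-1}|\ge c2^j/s'(r)$, that is, $dr/r\le C\,ds/s$. Hence $\nu_n$ also satisfies a bound of the form (V2). In particular, $\nu(B_j)\le C$, and there is a function $0\le\chi\le1$, constant on each $J_n$, with
$$\int_{J_n}\chi\,d\nu\le C/n,\qquad\int(1-\chi)\,d\nu<\infty.$$

For $\lambda\in K$ and a non-trivial real solution $u$ of $(*)$, put
$$\zeta:=e^{\kappa_\lambda/2}u_1+ie^{-\kappa_\lambda/2}u_2,\qquad\phi_\lambda(r):=\int_a^rQ_\lambda,\qquad w:=\log\zeta-i\phi_\lambda.$$
Here $\log\zeta$ is a continuous logarithm of $u_1+iu_2$ plus the principal logarithm of $\zeta/(u_1+iu_2)$. Its first derivative with respect to $\kappa_\lambda$ is $\bar\zeta/(2\zeta)$, and its second derivative is bounded. With $g:=e^{-2i\operatorname{Im}w}$, the chain rule and $(*)$ give
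$$dw=-\tfrac12\,g(r-)\,e^{-2i\phi_\lambda}\,d\mu_\lambda+O(\nu(\{r\}))\,d\nu.\tag{9}$$
The last term has total mass at most $C\sum\nu_n^2$. Also $|dw|+|dg|\le C\,d\nu$.

For $t\in B_j$ define
$$S_j(t,\lambda):=\int_{(r_{2^j},t]}e^{-2i\phi_\lambda}\chi\,d\mu_\lambda,$$
$$d_j(\lambda):=|S_j(r_{2^{j+1}},\lambda)|+\int_{B_j}|S_j(t,\lambda)|\,d\nu(t),\qquad D_j:=\sum_{j_0\le i<j}d_i.$$
Integration by parts shows that $|\int_{B_j}g(r-)\,dS_j|\le Cd_j$. Thus (9) implies
$$\Big|\log\frac{|\zeta(r)|}{|u(a)|}\Big|\le C_0\,(1+D_j(\lambda))\qquad(a\le r\le r_{2^{j+1}}).\tag{10}$$

Next we compare $u$ with $\zeta$. Clearly $|u|^2\le C|\zeta|^2s'$. Moreover, $(*)$ and (3) give
$$|u|^2=|\zeta|^2\cosh\kappa_\lambda-(\partial_\lambda\kappa_\lambda)\,(u_1u_2)'.$$
Let $B=\{N/2<s\le N\}$. By Lemma 1 and Cauchy's formula, $\partial_\lambda\kappa_\lambda$ is bounded and has variation at most $C$ on $B$. Also $2|u_1u_2|\le|\zeta|^2$, and $|\zeta|$ varies by a bounded factor on $B$. After integration by parts, the last term therefore contributes $O(\sup_B|\zeta|^2)$. For $N\ge N_0$ we obtain
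$$\int_B|u|^2\,dr\ge cN\sup_B|\zeta|^2.\tag{11}$$

The following lemma is an elementary estimate of Jitomirskaya–Last type [9].

**Lemma 2.** *Let $\lambda\in K$, $N\ge N_0$ and $\Theta\ge1$. Suppose that $\Theta^{-1}\le|\zeta(r)|/|u(a)|\le\Theta$ for all non-trivial real solutions and all $r\ge a$ with $s(r)\le N$. Then*
$$\rho([\lambda-\delta,\lambda+\delta])\le C\Theta^2/N,\qquad\text{where }\delta=c/(N\Theta^4).$$

*Proof.* All integrals and $L^2$ norms refer to the stated range of $r$. Let $Y$ be the fundamental matrix at $\lambda$ with $Y(a)=I_2$. Then $\int|Y|^2\le CN\Theta^2$. By (11), $\|\varphi(\cdot,\lambda)\|^2\ge c'N/\Theta^2$.

For $|\lambda'-\lambda|\le\delta$ write $\varphi(\cdot,\lambda')=Yy$. As $\det Y=1$, we have $|y'|\le\delta|Y|^2|y|$. Also $y(a)=\varphi(a,\lambda)+O(\delta)$. Gronwall's lemma gives $|y-\varphi(a,\lambda)|\le C\delta N\Theta^2$. If $c$ is small, it follows that
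$$\|\varphi(\cdot,\lambda')-\varphi(\cdot,\lambda)\|\le C\delta N^{3/2}\Theta^3\le\tfrac12\|\varphi(\cdot,\lambda)\|.$$
Parseval's identity for the restriction of $\varphi(\cdot,\lambda)$ to this range now yields $\rho([\lambda-\delta,\lambda+\delta])\le4\|\varphi(\cdot,\lambda)\|^{-2}$. ∎

**Proposition 2.** *For every finite measure $\tau\ge0$ on $K$ and every $\delta>0$,*
$$\int d_j^2\,d\tau\le C\Big(\sup_{|I|\le\delta}\tau(I)+\frac{\tau(K)}{2^j\delta}\Big),$$
*where $I$ ranges over intervals, and $C$ is independent of $j$, $\tau$ and $\delta$.*

*Proof.* Let $N=2^j$, and let $E$ denote the bracket. By Minkowski's inequality it suffices to show that $\|S_j(t,\cdot)\|_{L^2(\tau)}\le CE^{1/2}$, uniformly in $t$. Since
$$\mu_\lambda=\frac1{2\pi i}\oint_{\partial D}\frac{\mu_z}{z-\lambda}\,dz,$$
we may replace $\mu_\lambda$ in $S_j$ by $\mu_z$ with a fixed $z\in\partial D$.

For $\|\psi\|_{L^2(\tau)}=1$ put $\Psi:=\int\psi(\lambda)e^{-2i(\phi_\lambda-\phi_{\lambda_1})}\,d\tau(\lambda)$, and let a dot denote $d/ds$. Then
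$$\Big|\int\psi S_j\,d\tau\Big|\le\frac CN\sum_{N\le n<2N}\sup_{J_n}|\Psi|\le C\Big(\frac1N\int_N^{2N}(|\Psi|^2+|\dot\Psi|^2)\,ds\Big)^{1/2}.\tag{12}$$

By (3),
$$\dot\phi_\lambda-\dot\phi_{\lambda'}=-\int_{\lambda'}^\lambda\frac{\cosh\kappa_x}{\cosh\kappa_{\lambda_1}}\,dx.$$
The integrand lies between positive constants and has variation at most $C$ on $B_j$. Proposition 4 in the Appendix therefore gives
$$\Big|\frac1N\int_N^{2N}A\,e^{-2i(\phi_\lambda-\phi_{\lambda'})}\,ds\Big|\le C\min\Big(1,\frac1{N|\lambda-\lambda'|}\Big)$$
both for $A=1$ and for $A=(\dot\phi_\lambda-\dot\phi_{\lambda_1})(\dot\phi_{\lambda'}-\dot\phi_{\lambda_1})$. The integral of the right side with respect to $d\tau(\lambda')$ is at most $CE$. Expanding the squares in (12) and applying Schur's test completes the proof. ∎

*Proof of Theorem 1 (ii).* Let $\rho_c$ be the continuous part of $\rho$ on $K$. Proposition 2 with $\delta=2^{-j/2}$ shows that $d_j\to0$ in $L^2(\rho_c)$. Hence $D_j/j\to0$ in $L^2(\rho_c)$, and by Fatou's lemma
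$$\liminf_{j\to\infty}D_j(\lambda)/j=0\qquad\text{for }\rho_c\text{-almost every }\lambda.\tag{13}$$

Put $\eta:=(\log2)/(10C_0)$ and $A_j:=\{\lambda\in K\mid D_j(\lambda)\le\eta j\}$. For large $j$ and $\lambda\in A_j$, (10) allows us to apply Lemma 2 with $\Theta=C2^{j/10}$ and $N=2^{j/2}$. Thus every interval of length $c2^{-9j/10}$ which meets $A_j$ has $\rho$-measure at most $C2^{-3j/10}$. Proposition 2, applied to $\rho$ restricted to $A_j$, gives
$$\int_{A_j}d_j^2\,d\rho\le C2^{-j/10}.$$
Consequently,
$$\sum_{j:\ \lambda\in A_j}d_j(\lambda)<\infty\qquad\text{for }\rho\text{-almost every }\lambda\in K.\tag{14}$$

Let $\lambda$ satisfy (13) and (14). For large $j$, $\lambda\in A_j$ implies $d_j(\lambda)\le\eta$, and hence $\lambda\in A_{j+1}$. By (13), $\lambda$ belongs to infinitely many $A_j$. It therefore belongs to all but finitely many, and (14) shows that $D_j(\lambda)$ is bounded.

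Lemma 2 now applies with a fixed $\Theta$ and all large $N$, so $\rho([\lambda-\delta,\lambda+\delta])=O(\delta)$. But the singular part of $\rho$ is concentrated on the set where the symmetric derivative of $\rho$ is infinite. Hence $\rho_{sc}(K)=0$.

If $\lambda\in K$ is an eigenvalue of $h_k$, then (11) shows that the eigenfunction satisfies
$$\sup_{r\ge a}\,s(r)|\zeta(r)|^2<\infty.\tag{15}$$
By (10), $\liminf D_j(\lambda)/j\ge c_1:=(\log2)/(2C_0)$. Let $\tau$ be the counting measure of $n$ such eigenvalues. Proposition 2 gives $\limsup_j\int d_j^2\,d\tau\le C$. Taking Cesàro means, we find $nc_1^2\le C$. ∎

*Proof of Theorem 1 (iii).* Choose $K$ containing $\lambda$. We first show that
$$\sup_{t\in B_j}\Big|\int_{r_{2^j}}^te^{-2i\phi_\lambda}\frac{dr}r\Big|\to0\qquad(j\to\infty).\tag{16}$$
By Proposition 4, the supremum is at most $Cr_{2^j}^{-1}(1+\operatorname{Var}_{B_j}Q_\lambda^{-1})$, where $Q_\lambda$ may be modified on a null set.

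If $|\kappa_\lambda|\ge1$ throughout $B_j$, then $Q_\lambda^{-1}=\partial_\lambda\kappa_\lambda/\sinh\kappa_\lambda$ has variation at most $C$ there. Otherwise $|\kappa_\lambda|\le C$ on $B_j$, and $Q_\lambda^{-1}=\cosh\kappa_\lambda/(q-\lambda)$ has variation at most $C(1+\operatorname{Var}_{B_j}(q-\lambda_1)^{-1})$. Since $\int_{B_j}dr/r\le C$, we have $r_{2^{j+1}}\le Cr_{2^j}$. So (V3) proves (16).

In (9) we now separate $d\mu_\lambda$ into $2l\,dr$ and $-d\kappa_\lambda$. By (16) and integration by parts, the first part contributes $o(1)$ on $B_j$. Estimating the second part by its variation, we get
$$\log|\zeta(R)|^2\ge-\operatorname*{Var}_{[a,R]}\kappa_\lambda-o(\log s(R)).$$
Under (V4) this is incompatible with (15), for every $k$. ∎

## §5. The Critical Cases.

We prove Theorem 2. For real solutions we now write $\zeta=u_1+iu_2$, so that $(*)$ becomes
$$\zeta'=i(q-\lambda)\zeta+(im-l)\bar\zeta.\tag{17}$$

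*Proof of (a).* We let a rapidly oscillating $q$ imitate a random decaying potential of the kind studied in [13]. After decreasing the $\alpha_n$, we may assume that $\alpha_n\le1$ and $\alpha_n\to0$, with $\sum\alpha_n^2$ still divergent. Let $a_n:=\alpha_ne^{i\omega_n}/10$, where the $\omega_n$ are independent and uniformly distributed on $[0,2\pi]$. Choose integers $N_n\ge\max(2^n,4/\alpha_n,4/\alpha_{n+1})$.

On $[n,n+1)$, $n\ge1$, define $\Phi(r)\in[0,2\pi N_n)$ by
$$r-n=\frac1{2\pi N_n}\int_0^{\Phi(r)}\big(1+2\operatorname{Re}(a_ne^{2it})\big)\,dt.$$
Put $q_0=\Phi'$ there, and $q_0=1$ on $[0,1)$. Then $e^{i\Phi}$ is continuous and $q_0\to\infty$. The variation of $1/q_0$ on $(n,n+1)$ is $8|a_n|/\pi$. On that interval $e^{-2i\Phi}$ has period $1/(2N_n)$ and mean value $a_n$.

Remove each jump of $1/q_0$ by linear interpolation on a very short interval to its right. This gives $q\in AC_{\rm loc}$ with $\int_n^{n+1}|q-q_0|\le2^{-n}$, and with $\operatorname{Var}_{[n,n+1]}(1/q)\le\alpha_n$ for $n\ge2$.

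For $m\equiv1$, the function $\eta:=e^{-i\Phi}(u_1+iu_2)$ satisfies
$$\eta'=i(q-q_0-\lambda_0)\eta+(im_0-l)e^{-2i\Phi}\bar\eta\tag{18}$$
with $(\lambda_0,m_0)=(\lambda,1)$. For the second version, let $\tanh\gamma=1/2$, and take the potential $q\cosh\gamma$ and the mass $q\sinh\gamma$. Then $\eta:=e^{-i\Phi}(e^{\gamma/2}u_1+ie^{-\gamma/2}u_2)$ satisfies (18) with $(\lambda_0,m_0)=(\lambda\cosh\gamma,\lambda\sinh\gamma)$.

Fix $k$ and a $\lambda$ with $\sin\lambda_0\ne0$, and take $u=\varphi(\cdot,\lambda)$. By integration by parts and Gronwall's lemma, the transfer map of (18) over $[n,n+1]$ differs by $O(2^{-n})$ from that of
$$\eta'=-i\lambda_0\eta+(im_0-l)a_n\bar\eta.$$
The latter map has the form $\eta\mapsto U_n\eta+e^{i\omega_n}V_n\bar\eta$. The coefficients are non-random, and $|U_n|^2-|V_n|^2=1$. First order perturbation theory gives $|V_n|\sim|a_nm_0\sin\lambda_0|/|\lambda_0|$. Furthermore,
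$$\frac1{2\pi}\int_0^{2\pi}|U_n+e^{i\omega}V_n|^{-1}d\omega=1-\tfrac14|V_n|^2+O(|V_n|^4).$$

Thus $Z_n:=|\eta(n)|^{-1}$ satisfies, for large $n$,
$$\mathbb E(Z_{n+1}\mid\omega_1,\dots,\omega_{n-1})\le\theta_nZ_n,\qquad\theta_n:=1-c\alpha_n^2+C2^{-n}>0.$$
The non-negative supermartingale $Z_n/\prod_{i<n}\theta_i$ converges almost surely, and the product tends to $0$. Hence $Z_n\to0$ almost surely. By Fubini's theorem we can fix the $\omega_n$ so that $|\eta(n)|\to\infty$ for all $k$ and Lebesgue-almost all $\lambda$.

Let $I$ be a bounded interval. By (18), there is $\delta>0$ such that $|\int_n^{n+\delta}\eta|\ge\delta|\eta(n)|/2$ for all $\lambda\in I$ and all large $n$. Parseval's identity gives $\int_I|\eta(n)|^2d\rho\le C$. By Fatou's lemma, $\liminf|\eta(n)|<\infty$ for $\rho$-almost every $\lambda$. So $\rho$ is singular, for every $k$. ∎

*Proof of (b).* We insert a measure by the Gelfand–Levitan transformation; for a single point mass this is the double commutation of [18]. The idea of splitting point masses repeatedly is Kiselev's [12].

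*Step 1: the transformation.* Start from $k=1$, mass $1$ and potential $r^2$, with regular solution $\varphi$. Let $\varepsilon>0$ be small, and equip $L^2(0,\varepsilon)$ with the bilinear form $\langle f,g\rangle=\int fg$. Write $(f\otimes g)y=f\langle g,y\rangle$. A measurable function $X:(0,\varepsilon)\to[0,1]$ will also denote the operator of multiplication by it. Define
$$\zeta(r):=(\varphi_1+i\varphi_2)(r,X(\cdot))\in L^2(0,\varepsilon),$$
$$G(r):=I+\frac12\int_0^r(\zeta\otimes\bar\zeta+\bar\zeta\otimes\zeta),\qquad b:=\langle\zeta,G^{-1}\zeta\rangle.$$
The operator $G$ is real and symmetric, and $G\ge I$. Differentiating and using (17), one verifies that
$$i[X,G]=\tfrac12(\bar\zeta\otimes\zeta-\zeta\otimes\bar\zeta).$$
Hence $G'+i[X,G]=\bar\zeta\otimes\zeta$, and $Z:=G^{-1}\zeta$ satisfies
$$Z'=i(r^2-X)Z+(i-l-b)\bar Z.$$

We need the asymptotics of $\varphi$. Put $y:=e^{-i(r^3/3-\lambda r)}(\varphi_1+i\varphi_2)$. Then $y'=A\bar y$ with $A=(i-l)e^{-2i(r^3/3-\lambda r)}$, and $A_1:=\int_r^\infty A=O(r^{-2})$. From $(y+A_1\bar y)'=A_1\bar Ay$ we see that, uniformly in $\lambda\in[0,1]$, the function $y$ is bounded and
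$$y=y_\infty(\lambda)+O(1/r).\tag{19}$$
At $0$, the Frobenius solution $\varphi$ is analytic and $O(r)$. Thus $|b|\le C\varepsilon\min(1,r^2)$, and $b/r$ is smooth on $[0,\infty)$.

For a small $\varepsilon$, independent of $X$, the formulae
$$m:=\sqrt{|i-l-b|^2-l^2},\qquad e^{2i\psi}:=\frac{i-l-b}{im-l},\qquad q:=r^2-\psi'$$
define real smooth functions on $[0,\infty)$, with $m=1+O(\varepsilon)$ and $\psi=O(\varepsilon)$. The function $e^{-i\psi}Z$ solves (17) for these $q,m$, with $X$ in place of $\lambda$.

For real $g\in L^2(0,\varepsilon)$, let $Wg(r)\in\mathbb R^2$ consist of the real and imaginary parts of $e^{-i\psi}\langle g,Z\rangle$. Then
$$|Wg(r)|^2=-\frac d{dr}\langle g,G^{-1}g\rangle.$$
So $W$ extends to a complex linear contraction into $L^2((0,\infty),\mathbb C^2)$. Since $h_1$ is the maximal operator, $h_1W=WX$. The vector $W1$ is non-zero, as its behaviour at $r=0$ shows. Its spectral measure is bounded by the distribution of $X$. Therefore $\sigma_{sc}(h_1)\neq\emptyset$ if this distribution is singular continuous.

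*Step 2: derivatives.* For $r\ge1$, the function $\eta=e^{-ir^3/3}\zeta$ satisfies $\eta,\eta'=O(1)$ and $\eta''=O(r^2)$. As $G'=\frac12(\eta\otimes\bar\eta+\bar\eta\otimes\eta)$, we have $G',G''=O(1)$. Put $b_*:=|b|+r^{-2}$. From $b=e^{2ir^3/3}\langle\eta,G^{-1}\eta\rangle$ we get $b'=O(r^2b_*)$ and $b''=O(r^4b_*)$.

Both $m$ and $\psi$ are smooth functions of $(l,b)$. Hence $m',\psi'=O(r^2b_*)$ and $\psi''=O(r^4b_*)$. If $b\to0$, it follows that $q\sim r^2$, $m\to1$, and
$$|m'|/q+|q'|/q^2=O(|b|+r^{-2}).$$
We may assume $\Omega(r)\le\sqrt r$. It remains to choose $X$, with singular continuous distribution, so that $b=O(\Omega/r)$.

*Step 3: choice of $X$.* Suppose that $X$ takes at most $N$ values, and let $g$ be real. By (19), $\langle g,\eta(t)\rangle$ differs by $O(\|g\|/t)$ from an exponential sum with $N$ real frequencies. Proposition 5 in the Appendix gives, for $r\ge2$,
$$|\langle g,\zeta(r)\rangle|^2\le\frac{C_N}r\Big(\|g\|^2+\int_{r/2}^r|\langle g,\zeta\rangle|^2\Big)\le\frac{C_N}r\langle g,G(r)g\rangle.$$
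Hence $|b|\le\|G^{-1/2}\zeta\|^2\le2C_N/r$. After enlarging the constant, $r|b(r)|\le C_N$ for all $r$, with $C_N$ independent of the values of $X$.

Choose an increasing sequence $R_j\to\infty$ with $\Omega\ge C_{2^j}+1$ on $[R_j,\infty)$. Let $e_j(x)$ be the $j$-th binary digit of $x/\varepsilon$, and put $X_j:=\sum_{i\le j}\delta_ie_i$ with $\delta_1=1/2$. The function $b=b_X$ depends continuously on $X\in L^\infty$, locally uniformly in $r$. So we can choose $0<\delta_{j+1}\le\delta_j/3$ inductively such that
$$\|X-X_j\|_\infty\le2\delta_{j+1}\quad\Longrightarrow\quad r|b_X-b_{X_j}|\le1\ \text{ on }[0,R_{j+1}].$$
The distribution of $X:=\lim X_j$ has no atoms and is carried by a Cantor set of measure zero. On $[R_j,R_{j+1}]$ we have $r|b_X|\le C_{2^j}+1\le\Omega$. ∎

For (c) and (d) we prescribe the Prüfer angle of the eigenfunction. Let $k>0$, let $\theta$ be smooth, and suppose that $\theta=\pi/2$ and $m=0$ near $0$. The function $\zeta=\varrho e^{i\theta}$ solves (17) with $\lambda=0$ if
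$$q=\theta'-m\cos2\theta-l\sin2\theta,\qquad(\log\varrho)'=m\sin2\theta-l\cos2\theta.\tag{20}$$
Near $0$, $\varrho$ is a multiple of $r^k$.

*Proof of (c).* Let $\theta=r^3-t\sin2r^3$ for $r\ge2$, where $t>0$ is small. With $f=1/(2+r^2)$ put
$$q:=\frac{\theta'-l\sin2\theta}{1+f\cos2\theta},\qquad m:=fq.$$
Then the first equation in (20) holds, and
$$q=3r^2(1-2t\cos2r^3)+O(1),\qquad q'=36t\,r^4\sin2r^3+O(r^2).$$
Thus (A1) and (A2) hold, and $\limsup|q'|/q^2\le4t/(1-2t)^2\le\varepsilon$. The derivative of $m/(q-\lambda)=f/(1-\lambda/q)$ is $O(r^{-2})$, which gives (A3).

The function $m\sin2\theta=f\theta'\sin2\theta+O(r^{-2})$ has a bounded primitive. The mean value of $\cos(x-2t\sin x)$ is $c_t=t+O(t^2)>0$, so $\int_2^Rr^{-1}\cos2\theta\,dr=c_t\log R+O(1)$. Hence $\varrho\asymp r^{-kc_t}$, which is square integrable if we choose $k>1/(2c_t)$. ∎

*Proof of (d).* Let $k=1$ and $m=0$ on $[0,2)$. For $r\ge2$ put
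$$\theta=r^3,\qquad m=-f\operatorname{sgn}\sin2\theta,\qquad f=\frac\pi{4r}\Big(1+\frac2{\log r}\Big),$$
and define $q$ by (20). Then $\log\varrho=-\frac2\pi\int_2^rf+O(1)$. So $\varrho\asymp r^{-1/2}/\log r$ is square integrable.

The function $\kappa_\lambda$ has jumps of size $\sim2f/(3r^2)$ at distances $\sim\pi/(6r^2)$. Between the jumps its derivative is $O(r^{-4})$. Hence $\operatorname{Var}_{[n,n+1]}\kappa_\lambda\sim1/n$. As $s\sim r$, (V2) holds and the quotient in (V4) tends to $1$. Finally, $1/q$ has jumps $O(r^{-5})$ and derivative $O(r^{-3})$ between them. It therefore has bounded variation near infinity, and (V3) holds. ∎

## Appendix.

We collect three tools used above. The first is Vol'pert's chain rule in one variable [1, Theorem 3.96].

**Proposition 3.** *Let $\xi$ be right-continuous and of bounded variation on a compact interval, with values in a closed convex set $S\subset\mathbb R^d$. Let $G$ be $C^1$ near $S$. Then*
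$$dG(\xi)=\Big(\int_0^1G'\big((1-t)\xi(r-)+t\xi(r)\big)\,dt\Big)\,d\xi.$$

In particular, if $G'$ is Lipschitz, the factor in brackets equals $G'(\xi(r))+O(|\xi(r)-\xi(r-)|)$, and the same holds with $G'(\xi(r-))$.

**Proposition 4.** *Let $\psi$ be real and absolutely continuous on a compact interval $I$. Suppose that $A=B\psi'$ almost everywhere, with $B\in BV(I)$. Then*
$$\Big|\int_IAe^{i\psi}\Big|\le2\sup_I|B|+\operatorname*{Var}_IB.$$

*Proof.* Integrate $-i\int B\,de^{i\psi}$ by parts. ∎

The last tool is a simple inequality of Turán type.

**Proposition 5.** *If $P(t)=\sum_{j=1}^Nc_je^{i\omega_jt}$ with real $\omega_j$, then*
$$|P(r)|^2\le\frac{C_N}r\int_{r/2}^r|P|^2\qquad(r>0),$$
*where $C_N$ depends only on $N$.*

*Proof.* Let $T_xP(t)=P(t-x)$. Then $\prod_j(1-e^{i\omega_jx}T_x)P=0$, so $|P(r)|\le2^N\sum_{n=1}^N|P(r-nx)|$. Square this inequality and average over $0<x<r/(2N)$. ∎
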